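\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage{slashed}
\allowdisplaybreaks[1]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact quark-loop flow of low-energy couplings\\ and fermion doubling by the infrared regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Functional Renormalization Group flow of the four-derivative pion couplings of the $O(4)$ Quark-Meson Model at leading order in $1/N_c$, for all scales $k$ and for a general covariant, chirally symmetric quark regulator. Couplings defined at zero momentum do not flow from zero to their values in the unregulated theory. The exponential regulator of the existing numerical computation introduces a spurious fermion of mass $k^2/M$, where $M$ is the quark mass. This fermion exactly doubles the four-derivative couplings on the vacuum manifold. With it included, we reproduce the published nonlinear couplings within $6\%$ and without any parameter. We also derive the exact relation between the linear and nonlinear couplings, which reverses the sign of one of them. A sharp inequality shows that every regulator of the class gives an error of at least $100\%$ in that coupling. Finally, we prove that a projection at momenta of order $k$ yields couplings that vanish in the ultraviolet and converge to the correct infrared values.
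\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

At low energies, Quantum Chromodynamics (QCD) with two light flavors reduces to a theory of pions. Chiral symmetry fixes the form of their interactions, and Chiral Perturbation Theory orders these by the number of derivatives \cite{GL}. The coefficients of the four-derivative terms are the first ones that carry dynamical information beyond the pion mass and decay constant. Computing them is therefore a basic test for a model of the strong interaction, and also for the method used to solve it.

The Quark-Meson Model (QMM) is frequently solved with the Functional Renormalization Group (FRG) \cite{Wetterich}. Building on Refs.~\cite{JW,EDMR}, Divotgey, Eser, and Mitter \cite{DEM} integrated the flow of all four-pion couplings with four derivatives and converted the result into a nonlinear pion action. They found that quark loops dominate these couplings and stop contributing only at scales of $50$--$100$~MeV, which they proposed as the cutoff of purely pionic theories. Reference~\cite{CDE} obtained the same picture for two colors, and the late decoupling was one motivation to replace quarks by nucleons in Ref.~\cite{EB}. More recent studies of the QMM address regulator artifacts in the phase diagram \cite{Stoll} and real-time correlation functions \cite{Kockler}. To our knowledge, the couplings of Refs.~\cite{DEM,CDE} have been neither revised nor derived analytically.

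Two other lines of work bear on the problem. First, the four-derivative action of the unregulated quark loop has long been known \cite{DE,Balog,AF,Zuk}. It was extended to momentum-dependent quark masses in Refs.~\cite{HTV,CK}. Second, the lattice doubling problem \cite{NN} cannot be evaded by giving the fermion propagator a zero, because the zero itself contributes to loops \cite{CCP,GS}. We show that a relative of this effect controls the FRG flow. It differs from the known difficulties with nonanalytic regulators \cite{IPSW}, since it occurs even when the regulated propagator is analytic at all real momenta.

We work at leading order in the inverse number of colors $1/N_c$, where the flow consists of the quark loop, and improve on Ref.~\cite{DEM} in four ways:
\begin{itemize}
\item[(i)] We express the couplings on the vacuum manifold as one-dimensional integrals, at every scale and for a general regulator. We relate them to the four-pion vertex without assuming a polynomial field dependence.
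\item[(ii)] We determine the infrared (IR) limit of the complete four-derivative action for the regulator of Ref.~\cite{DEM}. It is the true action plus a copy evaluated at the inverted meson field.
\item[(iii)] We prove that no other covariant, chirally symmetric regulator repairs the expansion about zero momentum.
\item[(iv)] We define running couplings that are generated entirely by the flow and have the correct IR limit, and we bound their rate of convergence.
\end{itemize}

Section~\ref{sec:models} introduces the linear and nonlinear models. Section~\ref{sec:methods} sets up the flow and gives its solution. The IR limit is discussed in Sec.~\ref{sec:linear} for the linear model and in Sec.~\ref{sec:nonlinear} for the nonlinear one, and Sec.~\ref{sec:cure} presents the convergent flow. We conclude in Sec.~\ref{sec:summary}. The derivations are collected in the appendices.

\section{Models}
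\label{sec:models}

This section fixes the notation. Spacetime is Euclidean throughout.

\subsection{The linear Quark-Meson Model}

The mesons form the vector $\varphi=(\vec\pi,\sigma)$, with $\rho=\varphi^2$. They couple to a flavor doublet of quarks through
\begin{equation}
\bar\psi\,(\slashed\partial+\Phi)\,\psi ,\qquad
\Phi=g\,(\sigma+i\gamma_5\vec\pi\cdot\vec\tau),
\end{equation}
so that the quark mass is $M=g\sqrt\rho$. At constant $\sigma$, the terms of the effective action with four pions and four derivatives are $-\int_x\sum_{i=3}^8C_iO_i$, where
\begin{align}
O_3&=[(\partial_\mu\vec\pi)^2]^2, &
O_4&=(\partial_\mu\vec\pi\cdot\partial_\nu\vec\pi)^2, &
O_5&=(\vec\pi\cdot\partial^2\vec\pi)(\partial_\mu\vec\pi)^2,\nonumber\\
O_6&=\vec\pi^2(\partial_\mu\partial_\nu\vec\pi)^2, &
O_7&=(\vec\pi\cdot\partial^2\vec\pi)^2, &
O_8&=\vec\pi^2(\partial^2\vec\pi)^2 .
\end{align}
The $C_i$ are the couplings projected out in Ref.~\cite{DEM}. The products $\rho^2C_i$ do not depend on the normalization of $\varphi$. They equal the quantities $f_\pi^4\tilde C_i$ tabulated there.

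\subsection{The nonlinear model}

For fields $\varphi=\sqrt\rho\,n$ with constant $\rho$ and $n^2=1$, the symmetric part of the action reads, up to four derivatives,
\begin{equation}
\Gamma=\int_x\Big\{U+\frac{F^2}{2}(\partial_\mu n)^2-\lambda_0(\partial^2n)^2-\lambda_1[(\partial_\mu n)^2]^2-\lambda_2(\partial_\mu n\cdot\partial_\nu n)^2\Big\}.
\label{eq:sphere}
\end{equation}
All coefficients are functions of $\rho$, and primes will denote $\rho$ derivatives. We call $\lambda_0$, $\lambda_1$, and $\lambda_2$ the low-energy couplings. The first one gives the term $-2\lambda_0p^4/\rho$ of the inverse pion propagator.

In the chiral limit, the lowest-order field equations are $\partial^2n=-(\partial_\mu n)^2n$ and $\delta\rho=-(F^2)'(\partial_\mu n)^2/(2U'')$. Inserting them gives the constants of Ref.~\cite{GL} at leading order in $1/N_c$,
\begin{equation}
\ell_1=\lambda_0+\lambda_1+\frac{[(F^2)']^2}{8U''},\qquad \ell_2=\lambda_2 .
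\label{eq:GL}
\end{equation}
The last term of $\ell_1$ is the usual, nonnegative contribution of $\sigma$ exchange.

\section{Methods}
\label{sec:methods}

We first specify the flow and the class of regulators. We then reduce the effective action to the couplings of Eq.~(\ref{eq:sphere}).

\subsection{Effective action from the Functional Renormalization Group}
\label{sec:frg}

A covariant, chirally symmetric regulator replaces the kinetic term $i\slashed q$ by $i\slashed P$, where
\begin{equation}
P_\mu=q_\mu\,[1+r(x)],\qquad x=q^2/k^2 .
\end{equation}
For $N_c\to\infty$ at fixed $g^2N_c$, meson loops drop out of the Wetterich equation, and neither $g$ nor the normalization of the quark field flows. The flow of the mesonic action is then a total derivative,
\begin{equation}
\Gamma_k=\Gamma_\Lambda+W_k-W_\Lambda,\qquad
W_k=-N_c\Tr\ln(i\slashed P+\Phi),
\label{eq:W}
\end{equation}
where $\Lambda$ is the initial scale. We write $W_{4,k}$ for the four-derivative part of $W_k$, which is ultraviolet (UV) finite. As usual, it is obtained by expanding the loop integrands about zero external momenta. The same expansion with $r=0$ defines the true result $W_{4,0}$.

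Let $t=\ln(|q|/k)$, let dots denote $t$ derivatives, and define
\begin{equation}
\nu(t)=\frac{d\ln|P|}{dt}.
\end{equation}
We make three assumptions on the shape function. It is smooth for $x>0$, with $1+r>0$. It decays faster than any power as $x\to\infty$, together with its derivatives. Finally, $\nu$ and each of its derivatives are bounded.

A regulator is called \emph{gapping} if $\kappa=\inf_q|P|/k>0$. This is the property that suppresses the soft modes of a massless quark. A regulator has \emph{index} $\alpha$ if $\nu\to-\alpha$ and $\dot\nu\to0$ for $q\to0$. The choice of Ref.~\cite{DEM},
\begin{equation}
r(x)=\frac{1}{e^x-1},\qquad |P|=\frac{|q|}{1-e^{-x}},
\label{eq:exp}
\end{equation}
is gapping and has $\alpha=1$. The widespread choice $1+r=\sqrt{1+r_B}$, with a bosonic shape function $r_B\sim1/x$, has $\alpha=0$.

The regulated propagator defines a map $N$ from momentum space to the unit four-sphere,
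\begin{equation}
S_k=\frac{1}{i\slashed P+M}=\frac{1-N_5-i\gamma_\mu N_\mu}{2M},\qquad
N=\Big(\frac{q_\mu}{|q|}\sin\theta,\ \cos\theta\Big),\qquad
\tan\frac\theta2=\frac{M}{|P|}.
\label{eq:N}
\end{equation}
We abbreviate $s=\sin\theta$. Then $\dot\theta=-\nu s$.

\subsection{Effective pion action}
\label{sec:pion}

For any $O(4)$-symmetric action, with or without meson loops, Appendix~\ref{app:vertex} gives
\begin{equation}
\rho\lambda_0'-\lambda_0=\rho^2(C_6+C_8),\qquad
\lambda_1=\rho^2(C_3-C_5+C_7),\qquad
\lambda_2=\rho^2C_4 .
\label{eq:map}
\end{equation}
The last two relations agree with Ref.~\cite{DEM}. The quartic ansatz used there implies $\lambda_0\propto\rho^2$, which turns the first relation into $\lambda_0=+\rho^2(C_6+C_8)$. However, the quark loop gives a $\rho$-independent $\lambda_0$ in the IR. The correct relation for it is $\lambda_0=-\rho^2(C_6+C_8)$, with the opposite sign.

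The couplings of $W_{4,k}$ are computed in Appendix~\ref{app:flow}. With
\begin{equation}
L=\frac{N_c}{48\pi^2},
\end{equation}
they read
\begin{subequations}
\label{eq:master}
\begin{align}
\lambda_{0,k}&=\frac{L}{32}\int_{-\infty}^{\infty}dt\,\big[\ddot\theta^2+\dot\theta^4+(10-6s^2)\dot\theta^2+9s^2\big],\label{eq:l0}\\
\lambda_{1,k}&=-\frac{L}{64}\int_{-\infty}^{\infty}dt\,\big[\dot\theta^4+34s^2\dot\theta^2+37s^4\big],\\
\lambda_{2,k}&=\frac{L}{32}\int_{-\infty}^{\infty}dt\,\big[-\dot\theta^4+14s^2\dot\theta^2+11s^4\big].
\end{align}
\end{subequations}
They depend on the scale and on the field only through $k/M$. Together with Eq.~(\ref{eq:W}), they solve the flow.

Without a regulator, $\nu=1$, $\int dt\,s^2=2$, and $\int dt\,s^4=4/3$. Hence
\begin{equation}
(\lambda_0,\lambda_1,\lambda_2)\big|_{r=0}=L\,\big(1,-\tfrac32,1\big).
\label{eq:true}
\end{equation}
This reproduces the known quark-loop values $\lambda_0+\lambda_1=-N_c/(96\pi^2)$ and $\lambda_2=N_c/(48\pi^2)$ \cite{DE,Balog,AF,Zuk}.

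The closest precursor of Eq.~(\ref{eq:master}) is due to Choi and Kim \cite{CK}. Up to a field-independent factor, their determinant is ours with the running mass $M(q)=M/(1+r)$, and they give integrals for the on-shell constants. Their masses satisfy $M(0)\neq0$. A gapping regulator requires $M(0)=0$, which is the origin of the effects described next.

\section{Results and Discussion}
\label{sec:results}

We now compare the limit $k\to0$ with the theory at $k=0$. Every number below is either the value of a closed formula or is obtained from the tables of Refs.~\cite{DEM,CDE}.

\subsection{Linear model: Higher-derivative couplings}
\label{sec:linear}

Suppose that $xr(x)$ is smooth and positive at $x=0$, as in Eq.~(\ref{eq:exp}). Appendix~\ref{app:doubling} shows that
\begin{equation}
\lim_{k\to0}W_{4,k}[\varphi]=W_{4,0}[\varphi]+W_{4,0}\big[\varphi/\varphi^2\big].
\label{eq:doubling}
\end{equation}
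The limit holds for every vertex in a constant background with $\rho\neq0$. The functional $W_{4,0}$ is invariant under constant rescalings of its argument, so no scale is needed in the last term.

Equation~(\ref{eq:doubling}) has a simple interpretation. At small momenta, the regulator (\ref{eq:exp}) behaves as $ik^2\slashed q/q^2$. This is the self-energy produced by a free massless fermion $\psi'$ that mixes with the quark through $k(\bar\psi\psi'+\bar\psi'\psi)$. For $k\ll M$, the mixing leaves a light state with mass matrix $-k^2\Phi^{-1}$. The four-derivative action of a fermion does not depend on the size of its mass. The light state therefore contributes as much as the quark, however small $k$ is.

On the vacuum manifold, the inversion in Eq.~(\ref{eq:doubling}) is only a rescaling, so all three low-energy couplings are doubled. For the four-pion vertex, Appendix~\ref{app:vertex} gives
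\begin{equation}
\lim_{k\to0}\rho^2(C_3,\dots,C_8)=L\,\big(\tfrac{21}{5},\,2,\,\tfrac{32}{5},\,-4,\,-\tfrac45,\,2\big).
\label{eq:Clim}
\end{equation}
The final results of Ref.~\cite{DEM} are the combinations $\mathcal C_3=C_3-C_5+C_7+2(C_6+C_8)$, $\mathcal C_4=C_4$, and $\mathcal C_5=-2\mathcal C_6=4\mathcal C_8=2(C_6+C_8)$. Table~\ref{tab:compare} compares both sets with the published values.

\begin{table}[t]
\caption{\label{tab:compare}Couplings at zero momentum for $k\to0$, multiplied by $\rho^2$. The last four columns are in units of $10^{-2}$. The analytic values contain the spurious fermion and refer to $\Lambda\to\infty$. The published values refer to $\Lambda=0.5$~GeV \cite{DEM} and $\Lambda=1$~GeV \cite{CDE}.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{$N_c=3$} & \multicolumn{2}{c}{$N_c=2$}\\
 & Eq.~(\ref{eq:Clim}) & Analytic & Ref.~\cite{DEM} & Analytic & Ref.~\cite{CDE}\\
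\colrule
$C_3$ & $21L/5$ & $2.66$ & $2.88$ & $1.77$ & $1.94$\\
$C_4$ & $2L$ & $1.27$ & $1.27$ & $0.84$ & $0.87$\\
$C_5$ & $32L/5$ & $4.05$ & $4.69$ & $2.70$ & $3.16$\\
$C_6$ & $-4L$ & $-2.53$ & $-2.35$ & $-1.69$ & $-1.56$\\
$C_7$ & $-4L/5$ & $-0.51$ & $0.02$ & $-0.34$ & $0.03$\\
$C_8$ & $2L$ & $1.27$ & $1.14$ & $0.84$ & $0.75$\\
\colrule
$\mathcal C_3$ & $-7L$ & $-4.43$ & $-4.20$ & $-2.96$ & $-2.83$\\
$\mathcal C_4$ & $2L$ & $1.27$ & $1.27$ & $0.84$ & $0.87$\\
$\mathcal C_5$ & $-4L$ & $-2.53$ & $-2.41$ & $-1.69$ & $-1.63$
\end{tabular}
\end{ruledtabular}
\end{table}

The three independent nonlinear couplings of Ref.~\cite{DEM} are reproduced within $6\%$. Without the second term of Eq.~(\ref{eq:doubling}), their analytic values would be half as large. Exact agreement is not expected, since the numerical flow starts at a finite $\Lambda$ and contains meson loops and a running Yukawa coupling. The largest differences occur in $C_5$ and $C_7$. Both contain the $p^4$ coefficient of the inverse $\sigma$ propagator, which is sensitive to the two-pion loop and cancels in the $\mathcal C_i$.

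The two-color model of Ref.~\cite{CDE} provides a second check. In the $(\vec\pi,\sigma)$ sector, its quark loop is ours with $N_c=2$. We assume that its exponential regulator also has $\alpha=1$. The nonlinear couplings then agree within $5\%$ for $\Lambda=1$~GeV, and within $13\%$ for the lower cutoff $\Lambda=0.5$~GeV also considered there.

\subsection{Nonlinear model: Low-energy couplings}
\label{sec:nonlinear}

One might hope to remove the extra term by changing the regulator. For any index $\alpha>0$, Eq.~(\ref{eq:master}) gives (see Appendix~\ref{app:bound})
\begin{subequations}
\label{eq:alpha}
\begin{align}
\lim_{k\to0}\lambda_{0,k}&=L\Big[1+\frac{(\alpha^2+3)^2}{16\alpha}\Big],\\
\lim_{k\to0}\lambda_{1,k}&=-\frac{3L}{2}\Big[1+\frac{\alpha^4+34\alpha^2+37}{72\alpha}\Big],\\
\lim_{k\to0}\lambda_{2,k}&=L\Big[1+\frac{11+14\alpha^2-\alpha^4}{24\alpha}\Big].
\end{align}
\end{subequations}
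The limits depend on the regulator only through its index. The error also affects on-shell quantities. The sum that enters $\ell_1+\ell_2$, and hence $\pi^0\pi^0$ scattering, tends to
\begin{equation}
\frac L2\Big[1+\frac12\Big(\alpha+\frac1\alpha\Big)\Big],
\end{equation}
which is at least twice its true value $L/2$. If instead $|P|$ approaches a nonzero constant for $q\to0$, as it does for $1+r=\sqrt{1+r_B}$, then so does $s$. All three integrals in Eq.~(\ref{eq:master}) then diverge logarithmically at small $|q|$.

The obstruction is not limited to power laws. As shown in Appendix~\ref{app:bound}, every regulator of Sec.~\ref{sec:frg} belongs to exactly one of three classes:
\begin{itemize}
\item[(a)] The coupling $\lambda_{0,k}$ is infinite for all $k>0$.
\item[(b)] It is finite, and $|P|\to0$ for $q\to0$. Then $\lambda_{0,k}\geq L$ for all $k$, and $\lambda_{0,k}\to L$ for $k\to0$.
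\item[(c)] It is finite, and $|P|\to\infty$ for $q\to0$. Then $\lambda_{0,k}\to0$ for $k\to\infty$, and
\begin{equation}
\lambda_{0,k}\geq L\Big[1+\frac{15z+z^3}{16}\Big],\qquad
z=\frac{M^2-\kappa^2k^2}{M^2+\kappa^2k^2}.
\label{eq:bound}
\end{equation}
\end{itemize}
A flow started at zero generates the value $\lambda_{0,k}-\lambda_{0,\Lambda}$. For $k\to0$ and $\Lambda\to\infty$, this is at most $0$ in class (b) and at least $2L$ in class (c), whereas the true value is $L$. The error is thus at least $100\%$ whenever the expansion exists. The regulator (\ref{eq:exp}) attains $2L$, so the bound is sharp.

The reason is topological. Without a regulator, the map $N$ covers the four-sphere once. A regulator of class (c) sends both $q=0$ and $q=\infty$ to the same pole. For small $k$, the map must therefore sweep over almost the whole sphere a second time, and each sweep contributes at least $L$ in the limit.

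\subsection{Convergent flow and range of validity}
\label{sec:cure}

The spurious fermion affects four-derivative couplings only at momenta far below $k$. This suggests keeping the regulator and moving the projection point. Renormalization conditions at momenta of order $k$ are familiar from other FRG applications, see, e.g., Ref.~\cite{CLPR}. Here they restore the correct limit.

Let $V_{m,k}(p)$ be a vertex of $W_k$ with $m\geq2$ legs. Let $\mathcal D$ be any homogeneous fourth-order differential operator in the independent momenta, with constant coefficients. The projections onto the $C_i$ are of this form, and so is the projection of the pion two-point function onto $\lambda_0$. Fix vectors $e_1,\dots,e_m$ that sum to zero and have no vanishing proper partial sum, and define
\begin{equation}
\hat C_k=\rho^{m/2}\,\mathcal DV_{m,k}(p)\big|_{p_i=ke_i}.
\label{eq:hat}
\end{equation}
The true coupling $\hat C_0$ is the same expression with $r=0$ and $p=0$. Appendix~\ref{app:finite} proves that, for every gapping regulator,
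\begin{equation}
\hat C_k=\mathcal O(M^m/k^m)\quad(k\to\infty),\qquad
\hat C_k=\hat C_0+\mathcal O(k/M)\quad(k\to0).
\label{eq:cure}
\end{equation}
The last error improves to $\mathcal O(k^2/M^2)$ if $\int d^4q\,|q\,r|<\infty$. This condition holds for Eq.~(\ref{eq:exp}). It also holds for the regulators with $\alpha=0$ mentioned above, for which the zero-momentum couplings do not exist.

The couplings (\ref{eq:hat}) are thus generated entirely by fluctuations and lead to Eq.~(\ref{eq:true}), whatever the shape of the gapping regulator. The price is that the vertices must be resolved at nonzero momenta, because the projection point moves with $k$.

Existing zero-momentum results can instead be corrected afterwards. One uses Eq.~(\ref{eq:map}) and subtracts the second term of Eq.~(\ref{eq:doubling}), which is $L(1,-\frac32,1)$ on the vacuum manifold. Table~\ref{tab:corrected} applies this to the data of Ref.~\cite{DEM}. The subtraction is exact at leading order in $1/N_c$. For a flow that includes meson loops, it should be read as an estimate.

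\begin{table}[t]
\caption{\label{tab:corrected}Low-energy couplings for $N_c=3$, in units of $10^{-2}$. The second row neglects $\rho\lambda_0'$, which vanishes in the IR at leading order in $1/N_c$ for $\Lambda\to\infty$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\lambda_0$ & $\lambda_1$ & $\lambda_2$ & Sum\\
\colrule
Nonlinear action of Ref.~\cite{DEM} & $-1.21$ & $-1.79$ & $1.27$ & $-1.73$\\
Same data, corrected & $0.58$ & $-0.84$ & $0.64$ & $0.37$\\
Limit of the flow (\ref{eq:hat}) & $0.63$ & $-0.95$ & $0.63$ & $0.32$
\end{tabular}
\end{ruledtabular}
\end{table}

The change of sign in the last column matters physically. At leading order in $1/N_c$, forward dispersion relations require $\ell_2\geq0$ and $\ell_1+\ell_2\geq0$ \cite{PT}. The procedure of Ref.~\cite{DEM}, which also freezes the radial field, gives $\ell_1+\ell_2=-3L$ at this order. Equations (\ref{eq:GL}) and (\ref{eq:true}) give $\ell_1+\ell_2\geq L/2$.

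Our results also change the interpretation of the scale of $50$--$100$~MeV. The zero-momentum couplings become constant below it, but the fermions have not decoupled. With the regulator (\ref{eq:exp}), the propagator has a pole at $q^2=-m_k^2$, where
\begin{equation}
m_k=M\big(e^{m_k^2/k^2}-1\big),\qquad m_k\simeq k^2/M\quad(k\ll M).
\end{equation}
For $M\simeq297$~MeV, the pair threshold $2m_k$ is about $17$~MeV at $k=50$~MeV. It is about $7$~keV at $k=1$~MeV, where the flow of Ref.~\cite{DEM} ends. The derivative expansion at fixed $k$ is an expansion in $p/m_k$, and its six-derivative couplings grow like $(M/k)^4$, see Appendix~\ref{app:doubling}.

At $k=0$, by contrast, the first singularity of the quark loop in the two-point functions lies at $2M\simeq590$~MeV. The plateau of the zero-momentum flow therefore does not imply that pionic theories fail above $100$~MeV.

\section{Summary and Outlook}
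\label{sec:summary}

We solved the flow of the four-derivative pion couplings of the QMM at leading order in $1/N_c$. The main conclusions are:
\begin{itemize}
\item[(i)] The exponential regulator doubles the quark contribution to the low-energy couplings. This accounts for the published nonlinear couplings. In addition, a quartic ansatz reverses the sign of $\lambda_0$.
\item[(ii)] With a covariant, chirally symmetric regulator, the expansion about zero momentum either diverges or generates $\lambda_0$ with an error of at least $100\%$.
\item[(iii)] A projection at momenta of order $k$ generates the correct couplings from vanishing initial values. For the usual smooth regulators, the remaining error is $\mathcal O(k^2/M^2)$.
\end{itemize}

We have not computed meson loops, which are needed for a quantitative comparison with Chiral Perturbation Theory. The Yukawa coupling of the spurious fermion vanishes like $k^2$. We therefore expect its contribution to be unchanged at higher orders in $1/N_c$, and to appear in derivative expansions of QCD flows as well, but we have not proved this. Regulators that break chiral symmetry or Euclidean covariance are outside the scope of our analysis and would be worth a separate study.

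\appendix

\section{Four-pion vertex}
\label{app:vertex}

Write $\varphi=e^\chi n$. In an expansion about constant $\sigma$, derivatives of $\chi$ are of order $\vec\pi^2$, and derivatives of $n$ are of order $\vec\pi$. After integrations by parts, only three four-derivative terms besides those of Eq.~(\ref{eq:sphere}) can contribute to the four-pion vertex:
\begin{equation}
-\lambda_3(\partial^2\chi)^2-\lambda_4\,\partial^2\chi\,(\partial_\mu n)^2-\lambda_5\,\partial_\mu\chi\,\partial_\mu n\cdot\partial^2n .
\end{equation}
We set $\sigma=1$. To the required order, $\chi=\vec\pi^2/2$ and $n=(1-\vec\pi^2/2)(\vec\pi,1)$. The quartic part of $(\partial^2n)^2$ is then $\frac14(\partial^2\vec\pi^2)^2-\vec\pi^2\,\vec\pi\cdot\partial^4\vec\pi$, up to a total derivative. We use the identities
\begin{align}
\tfrac12\partial^2\vec\pi^2&=\vec\pi\cdot\partial^2\vec\pi+(\partial_\mu\vec\pi)^2,\nonumber\\
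\partial_\mu\vec\pi\cdot\partial_\mu\partial^2\vec\pi&=\tfrac12\partial^2(\partial_\mu\vec\pi)^2-(\partial_\mu\partial_\nu\vec\pi)^2,\nonumber\\
\vec\pi\cdot\partial^4\vec\pi&=\tfrac12\partial^4\vec\pi^2-2\partial^2(\partial_\mu\vec\pi)^2+2(\partial_\mu\partial_\nu\vec\pi)^2-(\partial^2\vec\pi)^2 .
\end{align}
They give the quartic terms
\begin{align}
(\partial^2n)^2&\to3O_3+2O_5-2O_6-O_7+O_8, & (\partial^2\chi)^2&\to O_3+2O_5+O_7,\nonumber\\
\partial_\mu\chi\,\partial_\mu n\cdot\partial^2n&\to-\tfrac12(O_3+O_5-O_6+O_8), & \partial^2\chi\,(\partial_\mu n)^2&\to O_3+O_5 .
\end{align}
The operators multiplying $\lambda_1$ and $\lambda_2$ reduce to $O_3$ and $O_4$. The field dependence of $\lambda_0$ adds $\rho\lambda_0'O_8$. Altogether,
\begin{align}
\rho^2C_3&=3\lambda_0+\lambda_1+\lambda_3+\lambda_4-\tfrac12\lambda_5, & \rho^2C_4&=\lambda_2,\nonumber\\
\rho^2C_5&=2\lambda_0+2\lambda_3+\lambda_4-\tfrac12\lambda_5, & \rho^2C_6&=-2\lambda_0+\tfrac12\lambda_5,\nonumber\\
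\rho^2C_7&=-\lambda_0+\lambda_3, & \rho^2C_8&=\lambda_0+\rho\lambda_0'-\tfrac12\lambda_5 .
\label{eq:Cgen}
\end{align}
This implies Eq.~(\ref{eq:map}).

For the unregulated quark loop, all $\lambda_i$ are pure numbers. Up to constants, this loop contributes $4N_cg^2p^2I(p^2)$ to the pion two-point function and $4N_cg^2(p^2+4M^2)I(p^2)$ to that of the $\sigma$ field. Here, with $\int_q=\int d^4q/(2\pi)^4$,
\begin{equation}
I(p^2)=\int_q\frac{1}{(q^2+M^2)[(q+p)^2+M^2]}=I(0)-\frac{p^2}{96\pi^2M^2}+\frac{p^4}{960\pi^2M^4}+\dots
\end{equation}
The two $p^4$ coefficients are $-2\lambda_0/\rho$ and $-2\lambda_3/\rho$. This confirms $\lambda_0=L$ and gives $\lambda_3=3L/5$.

The inversion in Eq.~(\ref{eq:doubling}) is $\chi\to-\chi$. In the sum, $\lambda_0,\dots,\lambda_3$ are therefore doubled, while $\lambda_4$ and $\lambda_5$ cancel. Inserting $(\lambda_0,\dots,\lambda_5)=L(2,-3,2,\frac65,0,0)$ into Eq.~(\ref{eq:Cgen}) gives Eq.~(\ref{eq:Clim}).

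\section{Solving the flow equations}
\label{app:flow}

We evaluate the determinant on a background that generalizes the chiral spiral \cite{DN}. Identifying $\mathbb R^4$ with $\mathbb C^2$, let
\begin{equation}
n=(c_\beta\,e^{ia\cdot x},\ s_\beta\,e^{ib\cdot x}),\qquad c_\beta=\cos\beta,\quad s_\beta=\sin\beta .
\end{equation}
The four-derivative part of the action density (\ref{eq:sphere}) becomes
\begin{equation}
-\lambda_0(c_\beta^2a^4+s_\beta^2b^4)-(\lambda_1+\lambda_2)(c_\beta^4a^4+s_\beta^4b^4)-2c_\beta^2s_\beta^2\big[\lambda_1a^2b^2+\lambda_2(a\cdot b)^2\big].
\label{eq:spiral}
\end{equation}
Its dependence on $\beta$ determines all three couplings. We thus need only $\partial_\beta W_k=-N_c\Tr[(i\slashed P+\Phi)^{-1}\partial_\beta\Phi]$, and may drop $\beta$-independent factors of the determinant.

Shifts of the loop momentum and integrations by parts produce boundary terms of the form $|q|^3$ times three derivatives acting on propagators. By Eq.~(\ref{eq:N}) and the bounds on $\nu$, we have $|q|^j\partial^jN=\mathcal O(s)$ for $j\geq1$. The boundary terms are therefore $\mathcal O(s)$. They are always bounded, and they vanish at large $|q|$. They also vanish at $q=0$ whenever the integral (\ref{eq:l0}) is finite, because then $s\to0$; see Appendix~\ref{app:bound}.

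In the chiral representation,
\begin{equation}
i\slashed P+\Phi=\begin{pmatrix}M\Omega^\dagger& i\mathsf P\\ i\mathsf P^\dagger& M\Omega\end{pmatrix},\qquad
\Omega=e^{i\tau_3u\cdot x}\begin{pmatrix}c_\beta&s_\beta\\-s_\beta&c_\beta\end{pmatrix}e^{-i\tau_3v\cdot x}.
\end{equation}
Here $a=u-v$, $b=u+v$, and $\mathsf P$ is the quaternion with components $P_\mu$, written as a $2\times2$ matrix. The determinant equals that of $M^2\Omega+\mathsf P^\dagger\Omega\,\mathsf P$. After removing the two phase factors, this operator is diagonal in $q$ and involves the four momenta
\begin{equation}
q_1=q+u,\qquad q_2=q+v,\qquad q_3=q-u,\qquad q_4=q-v .
\end{equation}
Define the $4\times2$ matrices $w_i=(M^2+P_i^2)^{-1/2}\binom{M}{\mathsf P_i}$, where $P_i=P(q_i)$, and the quaternions $w_{ij}=w_i^\dagger w_j$. Up to a $\beta$-independent factor, the determinant at momentum $q$ is
\begin{equation}
\Delta=\det\begin{pmatrix}c_\beta w_{12}&s_\beta w_{14}\\-s_\beta w_{32}&c_\beta w_{34}\end{pmatrix}
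=c_\beta^4|w_{12}|^2|w_{34}|^2+s_\beta^4|w_{14}|^2|w_{23}|^2+c_\beta^2s_\beta^2\tr(w_{12}w_{23}w_{34}w_{41}).
\end{equation}

The projectors are $w_iw_i^\dagger=[1+N(q_i)\cdot\hat\gamma]/2$, where $\hat\gamma$ denotes five anticommuting Hermitian $4\times4$ matrices with unit square. With $N_{ij}=N(q_i)\cdot N(q_j)$, it follows that $|w_{ij}|^2=(1+N_{ij})/2$ and
\begin{equation}
\tr(w_{12}w_{23}w_{34}w_{41})=\tfrac14\Big(1+\sum_{i<j}N_{ij}+N_{12}N_{34}-N_{13}N_{24}+N_{14}N_{23}\Big).
\end{equation}
In terms of $y_{ij}=(1-N_{ij})/2=|N(q_i)-N(q_j)|^2/4$, we obtain the exact result
\begin{equation}
\Delta=c_\beta^2(1-y_{12})(1-y_{34})+s_\beta^2(1-y_{14})(1-y_{23})-c_\beta^2s_\beta^2\,y_{13}y_{24}.
\end{equation}

The action density is $-N_c\int_q\ln\Delta$. In the rest of this appendix, derivatives act on $q$. Let $\partial_a=a\cdot\partial$ and $G_{ab}=\partial_aN\cdot\partial_bN$. Up to total derivatives and terms of order six, $y_{12}$ and $y_{34}$ both equal $\frac14G_{aa}-\frac1{48}|\partial_a^2N|^2$. The same holds for $y_{14}$ and $y_{23}$ with $a\to b$. In products of two $y_{ij}$, only the leading terms are needed. In particular, $16y_{13}y_{24}=(G_{aa}+G_{bb})^2-4G_{ab}^2$. The fourth-order part of $-\ln\Delta$ is thus
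\begin{equation}
-\tfrac1{24}\big(c_\beta^2|\partial_a^2N|^2+s_\beta^2|\partial_b^2N|^2\big)+\tfrac1{16}\big(c_\beta^4G_{aa}^2+s_\beta^4G_{bb}^2\big)+c_\beta^2s_\beta^2\big(\tfrac38G_{aa}G_{bb}-\tfrac14G_{ab}^2\big).
\label{eq:fourth}
\end{equation}

Integration by parts and isotropy give $\int_q|\partial_a^2N|^2=\frac18a^4\int_q|\partial^2N|^2$. The matrix $q^2G_{\mu\nu}$ has the eigenvalues $\dot\theta^2,s^2,s^2,s^2$. The angular average of $q^4G_{\mu\nu}G_{\gamma\delta}$ has the form $A\delta_{\mu\nu}\delta_{\gamma\delta}+B(\delta_{\mu\gamma}\delta_{\nu\delta}+\delta_{\mu\delta}\delta_{\nu\gamma})$. Its two traces give $16A+8B=(\dot\theta^2+3s^2)^2$ and $4A+20B=\dot\theta^4+3s^4$, so that
\begin{equation}
A=\tfrac1{24}(\dot\theta^4+10s^2\dot\theta^2+13s^4),\qquad B=\tfrac1{24}(\dot\theta^2-s^2)^2 .
\end{equation}
Comparing Eqs.~(\ref{eq:spiral}) and (\ref{eq:fourth}), we find
\begin{equation}
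\lambda_0=\frac{N_c}{192}\int_q|\partial^2N|^2,\qquad
\lambda_1=-\frac{N_c}{16}\int_q\frac{3A-2B}{q^4},\qquad
\lambda_2=\frac{N_c}{8}\int_q\frac{A-2B}{q^4}.
\end{equation}
The comparison is overdetermined. The term $c_\beta^4a^4$ requires $\lambda_1+\lambda_2=-\frac{N_c}{16}\int_q(A+2B)/q^4$, and this is satisfied.

Finally, $\int_qq^{-4}=\int dt/(8\pi^2)$ and
\begin{equation}
q^4|\partial^2N|^2=(\ddot\theta+2\dot\theta-3s\cos\theta)^2+(\dot\theta^2+3s^2)^2 .
\end{equation}
Expanding the squares and dropping total $t$ derivatives yields Eq.~(\ref{eq:master}).

\section{Infrared limits}
\label{app:limits}

\subsection{Doubling}
\label{app:doubling}

Let $h(x)=xr(x)$. After rescaling $k$, we may assume $h(0)=1$. We use units in which the background mass is $M=1$, and write $\epsilon=k^2$ and $\Phi=1+\eta$. Up to a constant, $W_k=-N_c\Tr\ln(1+S_k\eta)$, understood as a power series in $\eta$. The fourth-order Taylor coefficients of a vertex with $m\geq2$ legs are linear combinations of the integrals
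\begin{equation}
\int d^4q\,\tr\big[(\partial^{j_1}S_k)T_1\cdots(\partial^{j_m}S_k)T_m\big],\qquad j_1+\dots+j_m=4,
\label{eq:coeff}
\end{equation}
with constant matrices $T_i$. We fix a large number $K$ and divide the integration domain into three regions.

For $|q|\geq1/K$, the regulator and its derivatives vanish rapidly as $\epsilon\to0$. This region tends to the corresponding part of $W_{4,0}[\Phi]$.

Next consider $K\epsilon\leq|q|\leq1/K$. As a function of $P$, the propagator is bounded together with all its derivatives. Moreover, $|\partial^jP|\leq\mathrm{const}\,(1+\epsilon|q|^{-1-j})$ for $j\geq1$. Since $\epsilon\leq|q|\leq1$, the chain rule bounds the integrand by $\mathrm{const}\,(1+\epsilon|q|^{-5})$. This region contributes $\mathcal O(1/K)$, uniformly in $\epsilon$.

For $|q|\leq K\epsilon$, we substitute $q=\epsilon\xi$. The four derivatives cancel the factor $\epsilon^4$ of the measure. With $H=\epsilon\xi^2+h(\epsilon\xi^2)$, we have $(i\slashed P)^{-1}=-i\slashed\xi/H$, and therefore
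\begin{equation}
S_k=1-\frac{1}{1-i\slashed\xi/H}\ \longrightarrow\ 1-\tilde S,\qquad \tilde S(\xi)=S_0(-\xi).
\end{equation}
The convergence is uniform on $|\xi|\leq K$, together with all derivatives.

We now let $\epsilon\to0$ and then $K\to\infty$. The limit of $W_{4,k}$ is $W_{4,0}[\Phi]$ plus the fourth-order part of $-N_c\Tr\ln[1+(1-\tilde S)\eta]$. The argument of the logarithm factorizes,
\begin{equation}
1+(1-\tilde S)\eta=\big[1+\tilde S(\Phi^{-1}-1)\big]\,\Phi .
\end{equation}
The fourth-order part of the trace is cyclic on products of $\tilde S$ and $\eta$. Indeed, a cyclic permutation shifts $\xi$ by external momenta. This changes the integrand by the divergence of a term that falls off at least like $|\xi|^{-4}$, which leaves no surface term. Hence $\Tr\ln$ is additive over the two factors, order by order in $\eta$.

The factor $\Phi$ gives no dependence on the external momenta. The other factor is the unregulated quark loop with the mass matrix $\Phi^{-1}$ and with all momenta reversed. The reversal has no effect at fourth order, so this factor gives $W_{4,0}[\Phi^{-1}]$. The matrix $\Phi^{-1}$ corresponds to the field $(-\vec\pi,\sigma)/(g^2\varphi^2)$. The functional $W_{4,0}$ is even in $\vec\pi$ by $G$ parity. It is invariant under constant rescalings by dimensional analysis, since it is UV finite. This proves Eq.~(\ref{eq:doubling}).

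The same argument applies to the six-derivative part $W_{6,k}$. The bound in the middle region becomes $\mathrm{const}\,(1+\epsilon|q|^{-7})$, and the inner region acquires a factor $\epsilon^{-2}$. Consequently, $\epsilon^2W_{6,k}[\Phi]\to W_{6,0}[\Phi^{-1}]$.

\subsection{General regulators}
\label{app:bound}

We have $\dot\theta=-\nu s$ and $\ddot\theta=s(\nu^2\cos\theta-\dot\nu)$. All integrands in Eq.~(\ref{eq:master}) are therefore bounded in modulus by $\mathrm{const}\,s^2$, uniformly in $k$. Also,
\begin{equation}
s\leq2\min(|P|/M,\ M/|P|).
\label{eq:sbound}
\end{equation}

Suppose first that the index is $\alpha>0$. A fixed interval $|t|\leq T$ contributes $\mathcal O(k^2/M^2)$. For large $T$, the function $\theta$ is monotonic on each of the two remaining half-lines, and its range on each tends to $(0,\pi)$ as $k\to0$. There we substitute $|dt|=d\theta/(|\nu|s)$. Letting $k\to0$ and then $T\to\infty$ replaces $\dot\nu$ by zero and $|\nu|$ by $1$ or $\alpha$, respectively. For constant $|\nu|=\alpha$,
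\begin{equation}
\dot\theta^2=\alpha^2s^2,\qquad \ddot\theta^2+\dot\theta^4=\alpha^4s^2,\qquad
\int dt\,s^2=\frac2\alpha,\qquad \int dt\,s^4=\frac{4}{3\alpha}.
\end{equation}
Adding the two half-lines gives Eq.~(\ref{eq:alpha}).

Now consider an arbitrary regulator, and let $E$ be the integrand of Eq.~(\ref{eq:l0}). Since $9s^2\leq E\leq\mathrm{const}\,s^2$, the coupling $\lambda_{0,k}$ is finite exactly when $\int dt\,s^2$ is. This condition does not depend on $k>0$, because a change of $k$ changes $s(t)$ by a bounded factor. If it holds, then $s\to0$ for $t\to-\infty$, because $\dot s$ is bounded. Thus $\theta$ tends either to $\pi$ or to $0$, which gives the classes (b) and (c). In both classes, $\theta\to0$ for $t\to\infty$, and $\dot\theta\to0$ at both ends.

The integral of $E$ is the biharmonic energy of the equivariant map $N$, divided by the volume of the three-sphere. Its critical points, and its value $32$ for the stereographic map, are discussed in Ref.~\cite{Cooper}. We bound it by completing squares in the manner of Bogomolny \cite{Bogomolny}. Direct expansion verifies
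\begin{equation}
E=(\ddot\theta-\dot\theta\cos\theta)^2+(\dot\theta-s)^2(\dot\theta^2+3s\dot\theta+9)+\frac{d}{dt}\big[\dot\theta^2\cos\theta+J(\theta)\big],
\end{equation}
where $J(\theta)=16-15\cos\theta-\cos^3\theta$. The factor $\dot\theta^2+3s\dot\theta+9$ is positive, since $s^2\leq1$. Because $E$ is even under $t\to-t$, the reflected identity holds as well. Between any two points at which $\dot\theta=0$, we therefore have
\begin{equation}
\int_{t_1}^{t_2}dt\,E\geq\big|J(\theta(t_2))-J(\theta(t_1))\big| .
\label{eq:bogo}
\end{equation}

In class (b), the values $J(0)=0$ and $J(\pi)=32$ give $\lambda_{0,k}\geq L$. Here $P^2/k^2$ is integrable over $t<T$. By Eq.~(\ref{eq:sbound}), this half-line contributes $\mathcal O(k^2/M^2)$. The other half-line contributes $L$ in the limit, as above. Hence $\lambda_{0,k}\to L$ for $k\to0$.

In class (c), $|P|$ attains its minimum $\kappa k$ at some point $t_*$. There $\dot\theta=0$ and $\cos\theta=-z$. Applying Eq.~(\ref{eq:bogo}) on both sides of $t_*$ gives Eq.~(\ref{eq:bound}). In this class, $k^2/P^2$ is integrable over all $t$. Equation~(\ref{eq:sbound}) then gives $\lambda_{0,k}=\mathcal O(M^2/k^2)$ for $k\to\infty$.

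\subsection{Projection at nonzero momenta}
\label{app:finite}

The quantity $\rho^{m/2}V_{m,k}$ is a linear combination of the loops
\begin{equation}
M^m\int d^4q\,\tr\big[S_k(q+Q_1)T_1\cdots S_k(q+Q_m)T_m\big],
\end{equation}
where the $Q_i$ are partial sums of the external momenta. Their UV divergences are polynomials of degree at most two in the momenta and are removed by $\mathcal D$. By the choice of the $e_i$, there is a constant $c>0$ such that $|Q_i-Q_j|\geq3ck$ for $i\neq j$ near the projection point. Let $\zeta(q/k)$ be a smooth function with values in $[0,1]$ that equals one near $q=0$ and vanishes for $|q|\geq ck$.

For $k\to0$, we set $M=1$ and decompose
\begin{equation}
S_k=S_0+X+Y,\qquad X=\zeta\,(S_k-S_0),\qquad Y=(1-\zeta)(S_k-S_0).
\end{equation}
Both propagators have norm at most one, and $S_k-S_0=-S_k\,i\slashed q\,r\,S_0$. Thus $|X|\leq\min(2,|q\,r|)$. It follows that $\int d^4q\,|X|=\mathcal O(k^4)$, and that this improves to $\mathcal O(k^5)$ if $|q\,r|$ is integrable. The function $Y$ is smooth and satisfies
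\begin{equation}
|\partial^jY|\leq\mathrm{const}\,k^{1-j}(1+|q|/k)^{-5},
\end{equation}
so that $\int d^4q\,|Y|=\mathcal O(k^5)$.

We insert the decomposition into the loop. The term containing only $S_0$ is the unregulated vertex. It is analytic near $p=0$ and even in the momenta, so it contributes $\hat C_0+\mathcal O(k^2)$. Terms with two or more factors $X$ vanish near the projection point, since the supports of these factors are disjoint.

In every other term, we shift $q$ so that one factor is independent of the external momenta. We choose the factor $X$ if there is one, and a factor $Y$ otherwise. The four derivatives then act only on smooth factors, and their product is $\mathcal O(k^{-3})$ uniformly in $q$. Integrating the chosen factor gives $\mathcal O(k)$ in general, and $\mathcal O(k^2)$ if $|q\,r|$ is integrable.

For $k\to\infty$, we substitute $q=k\xi$. For a gapping regulator, $|kS_k|\leq1/\kappa$. Outside any fixed neighborhood of $\xi=0$, the $j$th $\xi$ derivative of $kS_k$ is bounded by $\mathrm{const}\,(1+|\xi|)^{-1-j}$, uniformly for $k\geq M$. We split $S_k=\zeta S_k+(1-\zeta)S_k$ and route the momenta as before. After the four differentiations, all $\xi$ integrals are uniformly bounded. The remaining prefactor is $M^mk^{4}k^{-m}k^{-4}=(M/k)^m$. This completes the proof of Eq.~(\ref{eq:cure}).

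\end{document}
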